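\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}

\title{\bf Twisted screening operators, Nichols algebras and a simple
logarithmic vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study screening operators obtained from twisted modules for nonabelian
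finite groups. We prove that the Nichols algebra of every
finite-dimensional Yetter--Drinfeld module over a finite group is generated
by such an operator. We then construct a simple, self-contragredient,
nonrational vertex operator algebra of CFT type and central charge $-3$ as
the kernel of a screening operator which generates the $12$-dimensional
Fomin--Kirillov algebra, a Nichols algebra not of diagonal type. Simplicity
is reduced to the nonvanishing of one integral of four twist fields. This
integral is identified, through the space of binary cubic forms, with the
volume of $U(2)$.
\end{abstract}

\section{Introduction}

In \cite{H3}, Huang associated twisted modules to automorphisms of infinite
order and related them to the triplet algebras. He expected that orbifold
theory would lead to further examples of logarithmic conformal field
theories. In this paper we obtain examples of a new kind, by combining such
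automorphisms with the twisted modules of a nonabelian finite group.

The setting is the following. Let $U$ be a vertex operator algebra, $X$ a
$U$-module and $S\in X$ a primary vector of weight $1$ generating $X$. The
residue of the field of $S$ is a {\it screening operator} $Q:U\to X$. On the
square-zero extension $U\oplus X$, the operator $e^{2\pi iQ}$ is an
automorphism, of infinite order if $Q\ne0$. Its fixed points in $U$ form the
vertex operator algebra $K=\ker Q$. The triplet algebras $\mathcal W(p)$ and
the algebras of Feigin and Tipunin \cite{FT} are kernels of screening
operators on lattice vertex operator algebras.

Semikhatov and Tipunin \cite{ST} proposed that screening operators generate
Nichols algebras. For lattice algebras this was proved by Lentner \cite{Le1}
under a bound on the singularities; some such bound is needed \cite{FL}. The
Nichols algebras obtained from lattices are of diagonal type. The statement
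for general vertex operator algebras is part (a) of Conjecture 1.2 in
\cite{CLR}, and Section 7.4 of \cite{Le2} asks for a development of the
theory beyond quantum groups and for orbifold models. An example beyond
lattices, coming from affine $\mathfrak{sl}_2$ at admissible level, is
studied in \cite{CL}.

We first prove the conjectured relations, and show that there are no others,
when the monodromy is finite and the singularities are integrable (Theorem
\ref{relations}). It follows that {\it the Nichols algebra of every
finite-dimensional Yetter--Drinfeld module over a finite group is generated
by a screening operator in an orbifold model} (Theorem \ref{all}). The
decomposition of a product of contours used here is that of \cite{ST} and
\cite{Le1}.

The harder problem is to find an example whose kernel is simple. Simplicity
already fails for the algebras $\mathcal W(p,q)$ with $p,q\geq 2$, and for
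noncommuting twist fields the Selberg integrals of the free field theory are
not available. Our main result (Theorem \ref{main}) is that {\it there is a
simple, self-contragredient, nonrational vertex operator algebra of CFT type
which is the kernel of a screening operator generating the Fomin--Kirillov
algebra $\mathcal E_3$}. To our knowledge, it is the first simple kernel
whose Nichols algebra is that of a nondiagonal braided vector space of group
type.

The proof uses the product $\Lambda$ of four screening operators
corresponding to the top degree of $\mathcal E_3$. It is an analogue of
Felder's operator \cite{Fe}. We show that $K$ is simple as soon as the
vacuum lies in the image of $\Lambda$. The relevant integral is taken over a
Hurwitz space of triple covers, which we complete to the vector space of
binary cubic forms. The conformal weights are chosen so that the integrand
becomes the invariant volume form of $GL_2(\C)$. The relation between
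Nichols algebras and configuration spaces is developed in \cite{KS}, and the
relation between $\mathcal E_3$ and binary cubic forms in \cite{Ch}. These
works suggested our argument, although we do not use their theorems.

We do not prove that this vertex operator algebra is $C_2$-cofinite, and we
do not determine its category of modules. Thus the correspondence with
Yetter--Drinfeld modules conjectured in \cite{CLR} remains open for it.

In Section 2 we recall the results on twisted modules and correlation
functions that we need. Products of screening operators are studied in
Section 3 and their kernels in Section 4. The example is constructed in
Section 5.

\section{Twisted modules and correlation functions}

A vertex operator algebra is {\it of CFT type} if its weights are
nonnegative and its weight $0$ space is $\C\one$. It is {\it strongly
rational} if it is also simple, self-contragredient, rational and
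$C_2$-cofinite. Its modules then form a modular tensor category \cite{H2},
with tensor product $\boxtimes$. For a module $W$ we write $W'$ for the
graded dual and $\overline W$ for the algebraic completion.

Let $V$ be a holomorphic strongly rational vertex operator algebra and $H$ a
finite group of automorphisms. For $g\in H$ let $V(g)$ be the irreducible
$g$-twisted module. We assume that its weights are positive for $g\ne1$, as
they will be in our examples. The next theorem collects results of
\cite{CM}, \cite{R}, \cite{Ki}, \cite{Mc} and \cite{DNR}. Its last assertion
is due to Evans and Gannon \cite{EG} and is unconditional by \cite{R}.

\begin{thm}\label{orbifold}
The algebra $V^H$ is strongly rational. For some
$\alpha\in H^3(H,\C^\times)$, its module category is ribbon equivalent to
the Drinfeld center $\mathcal Z(\mathrm{Vec}_H^\alpha)$. The module $V$
corresponds to the regular representation of $H$, and the simple submodules
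of $V(g)$ correspond to the simple objects supported on the conjugacy class
of $g$. If $H$ permutes the factors of a tensor power of the moonshine
module $V^\natural$, then $\alpha$ is trivial.
\end{thm}

An object $Y$ of $\mathcal Z(\mathrm{Vec}_H^\alpha)$ is a graded space
$\bigoplus_gY_g$ with a projective action of $H$. We use two standard facts
about its twist $\theta$. If $g$ has order $n$, then $\theta^n=1$ on a
nonzero $Y_g$ if and only if $\alpha$ is trivial on $\langle g\rangle$. If
$\dim Y_g=1$, the braiding acts on $Y_g\otimes Y_g$ by the scalar
$\theta|_{Y_g}$. For trivial $\alpha$ the objects are the Yetter--Drinfeld
modules over $H$.

Now let $U$ be any strongly rational vertex operator algebra and $X$ a
$U$-module. The braid group $B_k$ acts on $X^{\boxtimes k}$, with generators
$\sigma_1,\dots,\sigma_{k-1}$. The {\it quantum symmetrizer} $\Sy_k$ is the
sum of the $k!$ positive permutation braids. The {\it Nichols algebra} of
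$X$ is
$$\B(X)=\bigoplus_{k\ge0}X^{\boxtimes k}/\ker\Sy_k .$$
The same definition applies to a braided vector space.

Write $\Y$ for the canonical intertwining operator from $X\otimes W$ to
$X\boxtimes W$, for any $W$. For $S\in X$ and $v\in U$ put
$$\Phi_k(z)v=\Y(S,z_1)\cdots\Y(S,z_k)v\in\overline{X^{\boxtimes k}}.$$
We use the following consequences of the convergence, associativity and
commutativity of intertwining operators \cite{H1}, \cite{HLZ}. They are
statements about matrix coefficients.

\begin{enumerate}
\item[(C1)] The series converges for $|z_1|>\cdots>|z_k|>0$. It extends to a
multivalued analytic function on $\{z_i\neq0,\ z_i\ne z_j\}$ without
monodromy around $z_i=0$, and it is regular at $z_i=0$ if $v=\one$.
Continuation along the positive half-twist exchanging $z_i$ and $z_{i+1}$ is
given by $\sigma_i$.

\item[(C2)] Let $2\le l\le k$ and write $z_i=z_l+\epsilon\xi_i$ for $i<l$.
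For small $\epsilon$, and for the other variables in a nonempty open set,
the function is a convergent series in powers of $\epsilon$. The exponents
are among the degrees in $\xi$ of the nonzero homogeneous components of
\begin{equation}\label{cluster}
\Y(S,\xi_1)\cdots\Y(S,\xi_{l-1})S .
\end{equation}

\item[(C3)] If $Y(u,w)$, $u\in U$, is inserted anywhere in the product, the
result is an expansion of a single rational function of $w$. Its poles lie
at $0,z_1,\dots,z_k,\infty$ and have orders bounded independently of $z$.
Its expansion at $z_i$ is obtained by replacing the $i$-th copy of $S$ by
$Y(u,w-z_i)S$. The same holds for arbitrary vectors of $X$ in place of the
copies of $S$, and the components of all such products span
$X^{\boxtimes k}$.
\end{enumerate}

\section{Products of screening operators}

Let $\omega_0$ be the conformal vector of $U$. We shall also use a shifted
conformal vector $\omega=\omega_0+\lambda(-2)\one$ with integral weights,
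where $\lambda$ is a Heisenberg current. The shift does not change $L(-1)$,
the intertwining operators or the braiding. Unless we say otherwise, $L(n)$
and weights refer to $\omega$.

\begin{defn}\label{datum}
{\rm A {\it screening datum} $(U,X,S)$ consists of $U$ as above, a
$U$-module $X$ and a vector $S$ generating $X$ such that:
\begin{enumerate}
\item $L(0)S=S$ and $L(n)S=0$ for $n>0$.
\item There is a current $J\in U$ with $J(0)S=S$ and $J(n)S=0$ for $n>0$.
\item Each $B_k$ acts on $X^{\boxtimes k}$ through a finite group.
\item There is $a\in[0,1)$ such that, for all $l\ge2$, every nonzero
homogeneous component of (\ref{cluster}) has degree at least $-a(l-1)$.
\end{enumerate}
Its {\it screening operator} is $Q=\res_z\Y(S,z):U\to X$.}
\end{defn}

\begin{lemma}\label{bound}
Let $F$ be a branch of a matrix coefficient of $\Phi_k(z)v$. Over each
compact subset of $(\C^\times)^k$ there is a constant $C$ such that
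\begin{equation}\label{tree}
|F(z)|\le C\sum_T\ \prod_{\{i,j\}\in T}|z_i-z_j|^{-a},
\end{equation}
where $T$ runs over the trees with vertices $1,\dots,k$. If $v=\one$, this
holds over compact subsets of $\C^k$.
\end{lemma}

\begin{proof}
Take the Fulton--MacPherson blow-up along the diagonals. Its boundary is a
normal crossing divisor with irreducible components $D_I$, $|I|\geq2$. Let
$x_I$ denote a local equation of $D_I$.

The function $F$ has finitely many branches. Their $m$-th elementary
symmetric function $e_m$ is single-valued. By (C1), (C2) and condition 4, it
has a pole of order at most $ma(|I|-1)$ along a nonempty open subset of
$D_I$. The same then holds along the whole smooth part of the boundary in
$D_I$, which is connected. By Hartogs' theorem,
$|e_m|\le C\prod_I|x_I|^{-ma(|I|-1)}$ near every boundary point. The
branches are the roots of the polynomial with coefficients $\pm e_m$, so
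$$|F|\le C\prod_I|x_I|^{-a(|I|-1)}.$$

The sets $I$ with $D_I$ passing through a given point are nested, and near
this point $|z_i-z_j|$ is comparable to $\prod_{I\ni i,j}|x_I|$. Choose a
tree which restricts to a tree on each of these $I$. It has $|I|-1$ edges in
$I$, and (\ref{tree}) follows.
\end{proof}

For $r_1>\cdots>r_k>0$ define the product of $k$ screening operators by
$$Q_k^rv=\int_{[0,2\pi]^k}\Phi_k(z)v\;dz_1\cdots dz_k,\qquad
z_j=r_je^{i\vartheta_j}.$$
Let $\Sigma_k=\{0<\vartheta_1<\cdots<\vartheta_k<2\pi\}$, and let $\Phi_k^+$
be the boundary value of $\Phi_k$ on $\Sigma_k$ as all $r_j\to1$. For
lattices, the next formula is the quantum symmetrizer formula of \cite{Le1}.

\begin{prop}\label{symm}
The limit $Q_kv=\lim_{r\to(1,\dots,1)}Q^r_kv$ exists in
$\overline{X^{\boxtimes k}}$, and
$$Q_kv=\Sy_k\int_{\Sigma_k}\Phi_k^+(z)v\;dz_1\cdots dz_k .$$
\end{prop}

\begin{proof}
For radii near $1$ we have
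$|z_i-z_j|\ge\frac12|e^{i\vartheta_i}-e^{i\vartheta_j}|$. So (\ref{tree})
gives a majorant independent of $r$. It is integrable, as one sees by
integrating over the leaves of a tree one at a time. Hence the limit may be
taken under the integral.

Divide the cube into $k!$ simplices according to the order of the angles. On
each simplex, compare the given radial order with the one in which the radii
decrease as the angles increase. In passing from one to the other, each
inverted pair of points is exchanged once, always in the positive sense. By
(C1), the boundary value on this simplex is $\Phi_k^+$, with its variables
reordered, followed by the corresponding positive permutation braid. Summing
gives the formula.
\end{proof}

\begin{thm}\label{relations}
Let $(U,X,S)$ be a screening datum and $\varphi:X^{\boxtimes k}\to W$ a map
of $U$-modules. Then $\varphi Q_k=0$ if and only if $\varphi\Sy_k=0$.
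\end{thm}

\begin{proof}
One direction is Proposition \ref{symm}. Suppose that $\varphi Q_k=0$ and
put $\psi=\varphi\Sy_k$. Then every matrix coefficient of $\psi\Phi_k^+(z)$
has integral $0$ over $\Sigma_k$. By condition 2,
$$[J(m),\psi\Phi_k(z)]=(z_1^m+\cdots+z_k^m)\,\psi\Phi_k(z),\qquad m\in\Z.$$
So the integral is still $0$ after multiplication by any polynomial in these
power sums. By the Stone--Weierstrass theorem, these polynomials are dense in
the continuous functions on $\Sym^kS^1$. As $\Sigma_k$ embeds in
$\Sym^kS^1$, we get $\psi\Phi_k(z)v=0$ for all $v$.

By (C3), this vanishing persists when a mode of $U$ is applied to any one of
the $k$ inputs. Since $S$ generates $X$, it holds for arbitrary inputs from
$X$. Thus $\psi=0$.
\end{proof}

We express the conclusion by saying that $Q$ {\it generates} $\B(X)$.

\begin{thm}\label{all}
Let $Y$ be a finite-dimensional Yetter--Drinfeld module over a finite group
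$H$. There is a screening datum $(V^H\otimes V_L,X,S)$, with $V$ holomorphic
and $L$ a positive-definite even lattice, whose screening operator generates
$\B(Y)$. More precisely, $\B(X)$ is obtained from $\B(Y)$, regarded as a
$V^H$-module, by tensoring each multihomogeneous component with a simple
$V_L$-module.
\end{thm}

\begin{proof}
Let $H$ act on $V=(V^\natural)^{\otimes|H|}$ by the regular permutation
action. By Theorem \ref{orbifold}, $Y$ corresponds to a sum
$X_1\oplus\cdots\oplus X_n$ of simple $V^H$-modules. Choose a nonzero vector
$s_j$ of lowest weight $\rho_j\in\mathbb Q$ in $X_j$.

Let $M=\bigoplus_j\Z\mu_j$ with $(\mu_i,\mu_j)=2m(1+\delta_{ij})$, where
$m\geq\max_j\rho_j$ is a positive integer. Define
$\lambda\in M\otimes\mathbb Q$ by $(\lambda,\mu_j)=\rho_j+2m-1$. Let $L=bM$,
with $b\geq2$ chosen so that $(\lambda,L)\subset\Z$. Shift the conformal
vector by $\lambda$ and put
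$$X=\bigoplus_jX_j\otimes V_{L+\mu_j},\qquad S=\sum_js_j\otimes e^{\mu_j}.$$
The summands of $X$ are simple and inequivalent, so $S$ generates $X$.

Condition 1 holds by the choice of $\lambda$. For condition 2 take $J$ with
$(J,\mu_j)=1$ for all $j$. Since $M$ is even, the $V_L$-modules in $V_M$
have trivial associator and braiding. So $B_k$ acts on $X^{\boxtimes k}$ as
it does on $Y^{\otimes k}$, which gives the description of $\B(X)$. On a
tensor product of homogeneous components of $Y$, a braid acts by an element
of $H^k\rtimes S_k$, which gives condition 3. Finally, the weights of
$V^H$-modules are nonnegative, so the degrees in (\ref{cluster}) are at
least $ml(l-1)-l\max_j\rho_j\ge0$. Now apply Theorem \ref{relations}.
\end{proof}

\section{Kernels of screening operators}

Let $(U,X,S)$ be a screening datum. The map $Q$ is a derivation, and
$Q\omega=0$ by condition 1. So $K=\ker Q$ is a vertex operator subalgebra of
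$U$ with conformal vector $\omega$.

In the square-zero extension $U\oplus X$, the vector $S$ is primary of
weight $1$ and its modes commute. The construction of \cite{AM}, Theorem
2.1, therefore gives a $K$-module structure on $U\oplus X$ in which $L(0)$
is replaced by $L(0)+Q$. Its vertex operators are the restrictions to $K$ of
the $e^{2\pi iQ}$-twisted vertex operators of \cite{H3}. In particular, if
$Q\neq0$, then $K$ has a module on which $L(0)$ is not semisimple.

\begin{prop}\label{linear}
Let $\varphi:X^{\boxtimes d}\to U$ be a module map such that
$\Lambda=\varphi Q_d$ preserves weights. Then $\Lambda:U\to U$ is a map of
$K$-modules. If $\Sy_{d+1}=0$, its image lies in $K$.
\end{prop}

\begin{proof}
Let $u\in K$. By skew-symmetry, $Qu=0$ means that
\begin{equation}\label{skew}
\sum_{j\ge0}\frac{(-1)^j}{j!}L(-1)^ju_jS=0 .
\end{equation}
Fix $v\in U$ and $v'\in U'$. Let $G(w;z)$ be the rational function of $w$
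with expansions $\langle v',Y(u,w)\varphi\Phi_d(z)v\rangle$ and
$\langle v',\varphi\Phi_d(z)Y(u,w)v\rangle$. Let $N$ bound the orders of its
poles. Write $F_i(x)$ for $\langle v',\varphi\Phi_d(z)v\rangle$ with the
$i$-th copy of $S$ replaced by $x$. Then
$F_i(L(-1)x)=\partial_{z_i}F_i(x)$, and the principal part of $G$ at $w=z_i$
is
$$\sum_{j\geq0}F_i(u_jS)\,\frac1{j!}\,\partial_{z_i}^j(w-z_i)^{-1}.$$
By integration by parts and (\ref{skew}), this is the $z_i$-derivative of a
finite sum of terms $(w-z_i)^{-l}F_i(x)$ with $l\le N$. The remainder of $G$
is a Laurent polynomial in $w$.

Integrate $G$ over the contours defining $Q^r_d$. The $i$-th principal part
contributes only boundary terms at $z_i=r_i$. So for $w$ off the contours
the integral is one rational function of $w$, whose poles in $\C^\times$ lie
at the $r_i$ and have order at most $N$. Hence, as formal series,
$$\prod_i(w-r_i)^N\,
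\big\langle v',\,Y(u,w)\varphi Q^r_dv-\varphi Q_d^rY(u,w)v\big\rangle=0 .$$
Let $r\to(1,\dots,1)$ in each coefficient. We find that $(w-1)^{dN}$
annihilates $\langle v',Y(u,w)\Lambda v-\Lambda Y(u,w)v\rangle$. This series
is a Laurent polynomial, because $\Lambda$ preserves weights. So it is zero.

Next, $(1\boxtimes\varphi)\Phi_{d+1}(z_0,z)=\Y(S,z_0)\varphi\Phi_d(z)$
involves only integral powers of $z_0$. Integration over the outer circle
takes its residue, so
$(1\boxtimes\varphi)Q_{d+1}^{(r_0,r)}=2\pi i\,Q\varphi Q_d^r$. In the limit,
$2\pi i\,Q\Lambda=(1\boxtimes\varphi)Q_{d+1}$. If $\Sy_{d+1}=0$, this
vanishes by Proposition \ref{symm}.
\end{proof}

\begin{prop}\label{criterion}
Suppose that the weights of $U$ are nonnegative and that $K_{(0)}=\C\one$.
If there is a $K$-module map $\Lambda:U\to K$ with $\one$ in its image, then
$K$ is simple.
\end{prop}

\begin{proof}
Let $\varepsilon:K\to\C$ be the coefficient of $\one$, and put
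$\ell=\varepsilon\Lambda$. Then $\ell\ne0$. Also $\ell(L(-1)U)=0$, since $U$
has no vectors of weight $-1$.

Let $u$ lie in a proper ideal of $K$. This ideal is graded, so $\varepsilon$
vanishes on it. For all $v\in U$, skew-symmetry gives
$$\ell(Y(v,-z)u)=\ell(Y(u,z)v)=\varepsilon(Y(u,z)\Lambda v)=0 .$$
The vectors $v_nu$ span the ideal of $U$ generated by $u$ (\cite{LL},
Proposition 4.5.6). Since $U$ is simple and $\ell\neq0$, we get $u=0$.
\end{proof}

\section{A simple vertex operator algebra associated to the Fomin--Kirillov
algebra}

Let $Y$ be the vector space with a basis $x_a$ indexed by the three
transpositions in $S_3$, with the braiding
\begin{equation}\label{rack}
x_a\otimes x_b\longmapsto-\,x_{aba}\otimes x_a .
\end{equation}
Its Nichols algebra is the Fomin--Kirillov algebra $\mathcal E_3$ \cite{FK},
\cite{MS}. It has Hilbert series $1+3t+4t^2+3t^3+t^4$. It is defined by the
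quadratic relations $x_a^2=0$ and $x_ax_b+x_bx_c+x_cx_a=0$ for distinct
$a,b,c$. Thus
\begin{equation}\label{FKfacts}
\Sy_5=0,\qquad \ker\Sy_4=\sum_{i=1}^3\ker(1+\sigma_i).
\end{equation}

Let $E$ be the $E_8$ root lattice and $V=V_E$. Choose simple roots
$\alpha_1,\dots,\alpha_4$ of a subsystem of type $A_2+A_1+A_1$. Its
principal $\mathfrak{sl}_2\subset V_{(1)}$ has raising element
$\sum_je^{\alpha_j}$ and Cartan element
$$h=2\alpha_1+2\alpha_2+\alpha_3+\alpha_4,\qquad (h,h)=12 .$$
The zero modes define an action of $SL_2(\C)$ on $V$, which is faithful
because $h\notin2E$. Let $H\cong\Z/3\rtimes\Z/4$ be a binary dihedral
subgroup containing $t=e^{2\pi ih(0)/4}$. The centralizer of $t$ in $H$ is
$\langle t\rangle$, and $H/\{\pm1\}=S_3$.

The twisted module for $t$ (or $t^{-1}$, according to convention) is
$V_{E+h/4}$. Its four simple $V^H$-submodules are distinguished by their
weights modulo $\Z$. Let
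$$X_0=V_{E^0+h/4},\qquad E^0=\{\beta\in E\mid(\beta,h)\in4\Z\},$$
be the one containing $s=e^{h/4}$. The weight of $s$ is $3/8$.

Let $L=\Z\gamma$ with $(\gamma,\gamma)=4$, and put $\mu=\gamma/4$ and
$\lambda=-\gamma/2$. Define
$$U=V^H\otimes V_L,\qquad X=X_0\otimes V_{L+\mu},\qquad S=s\otimes e^\mu ,$$
with the conformal vector shifted by $\lambda$. The central charge is
$9-12(\lambda,\lambda)=-3$. The vector $e^{n\gamma}$ has weight $2n^2+2n$.
So $S$ is primary of weight $\frac38+\frac58=1$, the weights of $U$ are
nonnegative, and
$$U_{(0)}=\C\one\oplus\C\,\Xi,\qquad \Xi=e^{-\gamma}.$$
Since $(\mu,-\gamma)=-1$, the vector $Q\Xi$ is a nonzero multiple of
$s\otimes e^{\mu-\gamma}$. Hence $K=\ker Q$ is of CFT type.

Let $A=V\otimes V_L$, regarded as a $U$-module. By a {\it word} we mean a
sequence of four transpositions with product $1$. There are $3$ constant
words and $24$ nonconstant ones. The group $B_4$ acts on words by
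$(a,b)\mapsto(aba,a)$ in adjacent positions.

\begin{lemma}\label{braiding}
The triple $(U,X,S)$ is a screening datum, and the braid group
representation underlying $X^{\boxtimes k}$ is $Y^{\otimes k}$. In
particular, $\Sy_5=0$ on $X^{\boxtimes5}$. The space
$\Hom_U(X^{\boxtimes4},A)$ is dual to the span of the words in
$Y^{\otimes4}$. It has a basis $\varphi_w$, indexed by the words, on which
each $\sigma_i$ acts as minus the permutation of words.
\end{lemma}

\begin{proof}
An element of order $3$ in $H$ is conjugate in $SL_2(\C)$ to
$e^{2\pi ih(0)/3}$. The weights of $V_{E+h/3}$ lie in
$\frac23+\frac13\Z$. So the class $\alpha$ of Theorem \ref{orbifold} is
trivial on $\Z/3$.

Let $\widetilde H=\Z/3\rtimes\Z$, with the generator $\tilde t$ of $\Z$
mapping to $t$. Since $H^2(\Z/3,\C^\times)=0$, the Wang sequence shows that
restriction from $H^3(\widetilde H,\C^\times)$ to $H^3(\Z/3,\C^\times)$ is
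injective. Hence $\alpha$ becomes trivial on $\widetilde H$.

The object $X_0$ has one-dimensional components on the three conjugates of
$t$. Regrade them by the three conjugates of $\tilde t$ and pull back the
half-braiding. This gives a Yetter--Drinfeld module over $\widetilde H$ with
the same braid group representations. It is induced from a character of the
centralizer $\langle\tilde t\rangle$, so it is determined by its twist
$q=e^{2\pi i\cdot3/8}$. The module with braiding
$x_a\otimes x_b\mapsto q\,x_{aba}\otimes x_a$ has this twist, so the two are
isomorphic.

The factor $V_{L+\mu}$ multiplies the braiding by
$e^{\pi i(\mu,\mu)}=e^{\pi i/4}$. As $qe^{\pi i/4}=-1$, we obtain
(\ref{rack}). Morphisms from an object to the regular representation are
the linear forms on its component of degree $1\in H$. For
$X_0^{\boxtimes4}$, this component is spanned by the words.

Conditions 1--3 of Definition \ref{datum} now hold, with $J=\gamma$. With
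respect to $\omega_0$, the weight of $S$ is $1/2$. The components of
(\ref{cluster}) have momentum $l\mu$, hence $\omega_0$-weight at least
$l^2/8$. Their degrees are therefore at least $l^2/8-l/2\ge-(l-1)/2$. So
condition 4 holds with $a=1/2$.
\end{proof}

Let $f_w(z)$ be the coefficient of $\one\otimes e^\gamma$ in
$\varphi_w\Phi_4(z)\one$. It is homogeneous of degree $0$, since $e^\gamma$
has weight $4$.

\begin{lemma}\label{nonzero}
We have $f_w\neq0$ for some nonconstant word $w$.
\end{lemma}

\begin{proof}
For a constant word, $f_w$ is single-valued and antisymmetric. By Lemma
\ref{bound} it extends to an entire function. Being homogeneous of degree
$0$, it vanishes. The lattice factor of $f_w$ is $\prod_{i<j}(z_i-z_j)^{1/4}$.
So it suffices to find a map $X_0^{\boxtimes4}\to V^H$ for which the vacuum
coefficient of the four-point function of $s$ is nonzero.

Let $E^1=\{\beta\in E\mid(\beta,h)\in2\Z\}$ and $M=V_{E^1+h/2}$. The algebra
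$V_{E^1}$ contains $V^H$ and our $\mathfrak{sl}_2$. Its module $M$ is
self-contragredient, since $h\in E^1$. Let $(\cdot,\cdot)$ be an invariant
form on $M$. The group $SL_2(\C)$ acts on $M$ through zero modes, and $H$
acts by $V^H$-module automorphisms. The lattice intertwining operator gives
a map $p:X_0\boxtimes X_0\to M$, and the leading coefficient of $p\Y(s,z)s$
is a nonzero multiple of $m=e^{h/2}$.

The vector $m$ is a highest weight vector of weight $6$ for
$\mathfrak{sl}_2$. The vectors of conformal weight $3/2$ on which $h(0)$
acts by $-6$ are the multiples of $e^{-h/2}$, and $(m,e^{-h/2})\neq0$. So
the form is nondegenerate on the copy of $\Sym^6\C^2$ generated by $m$.
Hence $(m,gm)\ne0$ for any $g\in H$ which is not upper triangular, and such
a $g$ exists because $H$ is nonabelian.

Compose $p\boxtimes gp$ with the map $M\boxtimes M\to V^H$ defined by the
form. As $z_1\to z_2$ and $z_3\to z_4$, the leading term of the resulting
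four-point function is a nonzero multiple of $(m,gm)$.
\end{proof}

Let $\mathcal N\cong\C^4$ be the space of binary cubic forms, with
translation-invariant volume form $dx$. Let $\disc$ be the discriminant, a
polynomial of degree $4$, and put $\mathcal N^\circ=\{\disc\ne0\}$. Fix a
real form $x_*\in\mathcal N^\circ$. Define $\pi:\mathcal N\to\Sym^4\C$ by
sending $x$ to the roots $z_1,\dots,z_4$ of $\disc(x-zx_*)$. Then
\begin{equation}\label{product}
z_1z_2z_3z_4=\disc(x)/\disc(x_*),
\end{equation}
so $\mathcal N^\circ=\pi^{-1}(\Sym^4\C^\times)$. Write
$\Conf_4\subset\Sym^4\C$ for the locus of distinct points.

\begin{lemma}\label{hurwitz}
The map $\pi$ is finite. Over $\Conf_4$ it is the covering associated to the
action of $B_4$ on the nonconstant words.
\end{lemma}

\begin{proof}
The coefficients of $\disc(x-zx_*)$ are homogeneous in $x$. So for
finiteness it is enough to show that $x=0$ when all $z_i=0$. In that case
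the rational function $R=x/x_*$ has only simple poles and no critical value
other than $0$. By the Riemann--Hurwitz formula its degree is at most $1$.
If the degree is $1$, then $x$ and $x_*$ have two distinct common roots $y$.
For each of them $x-R(y)x_*$ has a double root, so $R(y)=0$, which is
impossible. Thus $R$ is constant, and the constant is $0$.

If $x$ and $x_*$ have a common factor, then $\disc(x-zx_*)$ has a multiple
root, by the formula $\disc(gp)=\disc(g)\disc(p)\res(g,p)^2$ with the
resultant. So a point over $\Conf_4$ gives a connected triple cover
$R:\mathbb P^1\to\mathbb P^1$, simply branched over the $z_i$, whose three
points over $\infty$ are labelled by the roots of $x_*$. Conversely, such a
labelled cover has genus $0$, and the labels determine its coordinate. So it
comes from a unique $x$. By Riemann's existence theorem, these covers
correspond to the nonconstant words. Since $\pi$ is defined over the reals,
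the orientation convention for the braid action does not matter.
\end{proof}

For $v\in U$ and $v'\in A'$, consider on the sheet $w$ the form
$$\Omega_{v',v}=\langle v',\varphi_w\Phi_4(z)v\rangle\,
dz_1\wedge\cdots\wedge dz_4 .$$
Under a half-twist, the sign in Lemma \ref{braiding} cancels the sign of
$dz_1\wedge\cdots\wedge dz_4$. So this is a single-valued holomorphic form on
$\mathcal N^\circ\cap\pi^{-1}(\Conf_4)$. It is locally square integrable on
$\mathcal N^\circ$, by (\ref{tree}) and the finiteness of $\pi$. A square
integrable holomorphic form of top degree extends across an analytic subset.
Therefore {\it $\Omega_{v',v}$ is holomorphic on $\mathcal N^\circ$}, and on
all of $\mathcal N$ if $v=\one$.

Let $Z$ be the $4$-cycle in $\mathcal N^\circ$ given by the orbit map
$U(2)\to\mathcal N^\circ$, $g\mapsto g\cdot x_*$. Let $\one'\in A'$ be the
coefficient of the vacuum.

\begin{lemma}\label{haar}
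We have $\int_Z\Omega_{\one',\Xi}\ne0$.
\end{lemma}

\begin{proof}
The functions $f_w$ define a holomorphic $4$-form on $\mathcal N$. It is
homogeneous of degree $4$, and it is nonzero by Lemma \ref{nonzero}. So it
is a nonzero constant multiple of $dx$.

Replacing $\one$ by $\Xi=e^{-\gamma}$, and $e^\gamma$ by $\one$, multiplies
the lattice factor by $\prod_iz_i^{(\mu,-\gamma)}=\prod_iz_i^{-1}$, up to a
nonzero constant. By (\ref{product}),
$$\Omega_{\one',\Xi}=c\,\frac{dx}{\disc(x)},\qquad c\ne0 .$$
Both $dx$ and $\disc$ transform under $GL_2(\C)$ by the character $\det^6$.
The orbit map $GL_2(\C)\to\mathcal N^\circ$ is a finite covering. So the
pullback of this form is a nonzero invariant holomorphic volume form on
$GL_2(\C)$. Its integral over $U(2)$ is a nonzero multiple of the Haar
volume.
\end{proof}

It remains to express integration over $Z$ as a product of screening
operators.

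\begin{lemma}\label{cycle}
There is a module map $\varphi:X^{\boxtimes4}\to A$ such that
$\langle v',\varphi Q_4v\rangle=\int_Z\Omega_{v',v}$ for all $v$ and $v'$.
\end{lemma}

\begin{proof}
Let $\mathcal T=\pi^{-1}(\Sym^4S^1)$. We first show that the inclusion
$\mathcal T\subset\mathcal N^\circ$ is an isomorphism on homology with
complex coefficients. Since $\mathcal N$ is smooth and $\pi$ is finite,
$\pi_*\C$ is the direct image of its restriction to $\Conf_4$, which is a
local system. Radial isotopies of $\C^\times$ preserve $\Conf_4$, and hence
preserve this sheaf. So its cohomology on $\Sym^4\C^\times$ restricts
isomorphically to that on $\Sym^4\{\rho^{-1}<|z|<\rho\}$ for every $\rho>1$.
These sets form a basis of neighborhoods of the compact set $\Sym^4S^1$,
which proves the claim.

The semialgebraic set $\mathcal T$ has dimension $4$. Up to a subset of
smaller dimension, it is the disjoint union of the lifts $\Sigma_w$ of
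$\Sigma_4$, one for each nonconstant word. So $Z$ is homologous to a cycle
$\sum_wc_w\Sigma_w$. Put $c_w=0$ for constant words and
$\psi=\sum_wc_w\varphi_w$. The forms $\Omega_{v',v}$ are closed, so
\begin{equation}\label{psi}
\int_Z\Omega_{v',v}
=\int_{\Sigma_4}\langle v',\psi\Phi_4^+(z)v\rangle\,dz_1\cdots dz_4 .
\end{equation}

Consider a general point of the face $\vartheta_i=\vartheta_{i+1}$ of
$\Sigma_4$. The local monodromy there is $\sigma_i$. As $\mathcal N$ is
smooth, the points above it correspond to the $\sigma_i$-orbits $O$ of
nonconstant words. The cells adjacent to the point corresponding to $O$ are
the $\Sigma_w$ with $w\in O$, and they induce the same orientation on their
common face. The cycle condition thus gives $\sum_{w\in O}c_w=0$.

By (\ref{rack}), the kernel of $1+\sigma_i$ on the span of the words is
spanned by the orbit sums. So $\psi$ vanishes on $\ker(1+\sigma_i)$ for
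$i=1,2,3$. By (\ref{FKfacts}) it vanishes on $\ker\Sy_4$, and hence
$\psi=\varphi\Sy_4$ for some $\varphi$. Now use (\ref{psi}) and Proposition
\ref{symm}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
The screening operator $Q:V^H\otimes V_L\to X$ generates the Fomin--Kirillov
algebra $\mathcal E_3$. Its kernel $K$ is a simple, self-contragredient
vertex operator algebra of CFT type and central charge $-3$. It is not
rational, and it has a module on which $L(0)$ is not semisimple.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{braiding} and Theorem
\ref{relations}. We have seen that $K$ is of CFT type and has central charge
$-3$.

Let $P:A\to U$ be the average over $H$, let $\varphi$ be as in Lemma
\ref{cycle}, and put $\Lambda=P\varphi Q_4$. For homogeneous $v$ and $v'$,
the map $x\mapsto\tau x$ multiplies $\Omega_{v',v}$ by
$\tau^{\wt v'-\wt v}$. It also preserves the homology class of $Z$. So
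$\Lambda$ preserves weights. Since $\Sy_5=0$, Proposition \ref{linear} shows
that $\Lambda:U\to K$ is a map of $K$-modules.

By Lemma \ref{haar}, $\Lambda\Xi$ is a nonzero multiple of $\one$. We
rescale so that $\Lambda\Xi=\one$. Then $\Lambda$ is surjective, and $K$ is
simple by Proposition \ref{criterion}. Note also that $\Lambda\one=0$,
because $\Lambda$ raises the momentum by $4\mu=\gamma$.

The vectors of weight $1$ and momentum $-\gamma$ in $U$ are spanned by
$\gamma(-1)\Xi$ and the $u\otimes\Xi$ with $u\in V^H_{(1)}$. The operator
$L(1)$ is the sum of the corresponding mode of $\omega_0$ and $\gamma(1)$.
So $L(1)\gamma(-1)\Xi=(-4+4)\Xi=0$ and $L(1)(u\otimes\Xi)=0$. Hence
$L(1)U_{(1)}\subset\C\one$, and
$$L(1)K_{(1)}=\Lambda L(1)U_{(1)}=0.$$
By \cite{Li}, $K$ has a nonzero invariant bilinear form. It is nondegenerate
because $K$ is simple.

A splitting of $\Lambda:U\to K$ would send $\one$ to a vector $\Xi+b\one$
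annihilated by $L(-1)$. But $L(-1)\Xi=-\gamma(-1)\Xi\ne0$. So $U$ is not a
completely reducible $K$-module, and $K$ is not rational. A module with
nonsemisimple $L(0)$ was given at the beginning of Section 4.
\end{proof}

\begin{rema}
{\rm The weight $3/8$ of the twist field is essential to this proof. It
makes the form in Lemma \ref{haar} homogeneous of degree exactly
$\dim\mathcal N$, and therefore constant. We make no claim of simplicity for
the kernels of the operators in Theorem \ref{all}. The Nichols algebras of
the transpositions in $S_4$ and $S_5$ have top degrees $12$ and $40$. These
are the dimensions of the prehomogeneous vector spaces attached to quartic
and quintic covers (see \cite{Ch}). We expect analogues of Theorem
\ref{main} for them, but have not proved these.}
\end{rema}

\end{document}
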